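\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Pac}{\mathbb{P}_{\rm ac}}
\newcommand{\Rac}{R_{\rm ac}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hdiv}{\mathcal{H}_{\rm div0}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oe}{\Omega_{\rm e}}
\newcommand{\Om}{\Omega_{\rm m}}
\newcommand{\Op}{\Omega_{\rm p}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\kE}{k_{\rm E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\jx}{\langle\mathbf{x}\rangle}
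\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\bcurl}{\mathbf{curl}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Limiting absorption and limiting amplitude principles at the interface of a metamaterial: sharp conditions at every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Maxwell equations when a plane separates the vacuum from a lossless Drude material. For transverse electric waves, Cassier, Hazard and Joly proved the limiting absorption and limiting amplitude principles outside a finite set of frequencies, under sufficient conditions on the source. We determine, at every real frequency, exactly in which weighted Sobolev spaces these principles hold, endpoints included. We do so for transverse electric waves and for the full three-dimensional system. In particular we treat the zero frequency and the other embedded eigenvalues, and we find the least regularity needed at the plasmonic frequency. In two dimensions we also obtain H\"older estimates of the resolvent with radial weights, uniformly at high frequency, and we exhibit a logarithmic singularity of rank one at the zero of the permeability.
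\end{abstract}

\section{Introduction}
The permittivity and the permeability of a Drude material depend on the frequency, and are negative below two frequencies $\Oe$ and $\Om$. Suppose that such a material fills a half-space next to the vacuum, and that a time-harmonic source is switched on. The \emph{limiting amplitude principle} asserts that the field becomes time-harmonic for large times. The \emph{limiting absorption principle} identifies its profile as a boundary value of the resolvent. We ask for which frequencies and which sources these assertions are true.

The spectral approach to the two principles goes back to Eidus \cite{Eid}. It was adapted to stratified media by Wilcox \cite{Wil}, Dermenjian and Guillot \cite{DG} and Weder \cite{Wed}; see \cite{BDG} for thresholds in such media. The optimal decay conditions for constant coefficients are due to Agmon and H\"ormander \cite{Agm,AH}, and Watanabe \cite{Wat} recently used their spaces for a non-dispersive impedance half-space. For sign-changing coefficients at a fixed frequency, the loss of regularity caused by a contrast equal to $-1$ is studied in \cite{Ngu,Vin}. The spectrum of flat dispersive interfaces is described in \cite{BDPW,DPSW}.

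Our starting point is the work of Cassier, Hazard and Joly \cite{CHJ1,CHJ2}, surveyed in \cite{CJ}. They diagonalize the Hamiltonian of transverse electric (TE) waves and prove both principles \cite[Theorems 2 and 4]{CHJ2} with the weight $\langle x\rangle^s\langle y\rangle^s$, $s>1/2$. The frequencies $0$ and $\pm\Om$ are left out. When $\Oe\ne\Om$, the plasmonic frequencies $\pm\Om/\sqrt2$ are treated separately \cite[\S5]{CHJ2}, with one tangential derivative on the electric unknowns and two on the magnetic ones, in a space which the authors describe as not optimal.

We replace these sufficient conditions by necessary and sufficient ones at all real frequencies, and we extend the result to three dimensions. From \cite{CHJ1,CHJ2} we take the diagonalization, and the idea of deducing both principles from the spectral density. We estimate this density in a different way. We parametrize the tangential wavenumber so that the square root singularities do not move with the frequency, and we decompose the source dyadically as in \cite{AH}. At the thresholds, we replace H\"older continuity by a criterion modelled on the Dini and Jordan tests for Fourier series.

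Section \ref{s2} presents the model and the results. Section \ref{s3} contains the estimates of the spectral density, and section \ref{s4} turns them into limiting principles. Section \ref{s5} treats the thresholds. Section \ref{s6} proves that our conditions are necessary, and section \ref{s7} deals with three dimensions.

\section{Mathematical model and main results}\label{s2}
\subsection{The model}
We choose units in which $\varepsilon_0=\mu_0=1$ and write $\bx=(x,y)$. The vacuum fills $\R^2_-=\{x<0\}$ and the Drude material fills $\R^2_+=\{x>0\}$. The unknown $U=(E,H,J,K)$ consists of the two fields and the two induced currents. It belongs to
\[
\cH=L^2(\R^2)\times L^2(\R^2)^2\times L^2(\R^2_+)\times L^2(\R^2_+)^2,\qquad
\|U\|^2=\|E\|^2+\|H\|^2+\frac{\|J\|^2}{\Oe^2}+\frac{\|K\|^2}{\Om^2}.
\]
With $\bcurl E=(\partial_yE,-\partial_xE)$, $\curl H=\partial_xH_y-\partial_yH_x$ and $J,K$ extended by zero, the Hamiltonian is
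\begin{equation}\label{A}
\A U=\ii\,\big(\curl H-J,\ -\bcurl E-K,\ \Oe^2E|_{x>0},\ \Om^2H|_{x>0}\big).
\end{equation}
It is selfadjoint on its maximal domain. The case $\Oe=\Om$ is called \emph{critical}. We set
\[
\Op=\Om/\sqrt2,\qquad \Oc=\Oe\Om/(\Oe^2+\Om^2)^{1/2}.
\]
By \cite[Proposition 1 and Corollary 12]{CHJ2}, the eigenvalues of $\A$ are $0$ and $\pm\Om$, together with $\pm\Op$ in the critical case, and there is no singular continuous spectrum. The orthogonal complement of the eigenspaces of $0$ and $\pm\Om$ is the space $\Hdiv$ of fields for which $H$ and $K$ are divergence free in each half-plane. Let $\Pac$ be the projection on the absolutely continuous subspace, and
\[
\Rac(\zeta)=(\A-\zeta)^{-1}\Pac,\qquad S_\omega(t)=\int_0^t\ee^{-\ii(\A-\omega)t'}\,\Pac\,\dd t' .
\]
For $G\in\Hdiv$, the solution of $U'+\ii\A U=G\ee^{-\ii\omega t}$, $U(0)=0$, is $\ee^{-\ii\omega t}S_\omega(t)G$ in the non-critical case. In the critical case one adds the explicit contribution of the eigenvalues $\pm\Op$, which is responsible for the interface resonance of \cite{CHJ2}. The two families of operators are related by
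\begin{equation}\label{abel}
\Rac(\omega\pm\ii\eta)=\ii\eta\int_0^\infty\ee^{-\eta t}S_\omega(\pm t)\,\dd t,\qquad\eta>0 .
\end{equation}

\subsection{Main results}
Let $\cX$ be a Hilbert space, continuously and densely embedded in $\cH$, with antidual $\cX^*\supset\cH$. We say that \emph{the principles hold at $\omega$ in $\cX$} if, for every $G\in\cX\cap\Hdiv$, the limits
\begin{equation}\label{princ}
\lim_{\eta\searrow0}\Rac(\omega\pm\ii\eta)G=\ii\lim_{t\to\pm\infty}S_\omega(t)G
\end{equation}
exist in the norm of $\cX^*$. Put $\jx=(1+|\bx|^2)^{1/2}$, and let $\cH_s$ be the space with norm $\|U\|_s=\|\jx^sU\|$. For $r\ge0$, let $\cH^r_s$ be the space of fields such that $\jx^sU$ belongs to the Sobolev space $H^r$ of each half-plane. No condition is imposed at the interface. The space used in \cite{CHJ2}, with weight $\langle x\rangle^s\langle y\rangle^s$, is denoted by $\cH_s^\times$. For $s>0$ it is strictly smaller than $\cH_s$.

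\begin{theorem}[Sharp limiting absorption and amplitude principles]\label{main}
Let $\omega\in\R$ and $r,s\ge0$. The principles hold at $\omega$ in $\cH^r_s$ if and only if all the following conditions are met:
\begin{center}
\begin{tabular}{lll}
{\rm(a)} & $s>1/2$ & if $\omega\ne0$;\\
{\rm(b)} & $s\ge1/2$ and $r>1/2$ & if $\omega=0$;\\
{\rm(c)} & $s\ge1$ & if $|\omega|=\Oe$ and $\Oe\ne\Om$;\\
{\rm(d)} & $s>1$ & if $|\omega|=\Om$ and $\Oe\ne\Om$;\\
{\rm(e)} & $r\ge1$ & if $|\omega|=\Op$ and $\Oe\ne\Om$.
\end{tabular}
\end{center}
Otherwise there is $G\in\cH_s^r\cap\Hdiv$ such that neither $\Rac(\omega+\ii\eta)G$, $\eta>0$, nor $S_\omega(t)G$, $t>0$, is bounded in $(\cH^r_s)^*$.
\end{theorem}

At the frequencies excluded from \cite[Theorems 2 and 4]{CHJ2}, the proof gives more.

\begin{theorem}\label{compl}
{\rm(i)} For $r>1/2$, the principles hold at $0$ in
$\mathcal Y^r=\{U\in\cH_{1/2}\mid\jx^{1/2}(J,K)\in H^r(\R^2_+)^3\}$.

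{\rm(ii)} Let $\Oe\ne\Om$ and $s>1/2$, with $s\ge1$ if $\Op=\Oe$. The principles hold at $\pm\Op$ in the space $\{U\in\cH_s\mid\partial_yH,\ \partial_yK\in L^2\}$.

{\rm(iii)} Let $\Oe\ne\Om$, and let $\cX=\cH_s$ with $s>1$ or $\cX=\cH_s^\times$ with $s>1/2$. The principles hold at $\pm\Om$ in $\cX$. Moreover, let $\Phi=\mathbf 1_{x>0}\,(0,(1,0),0,(\ii\Om,0))$. For every $G\in\cX$, divergence free or not,
\begin{equation}\label{log}
\Rac(\Om\pm\ii\eta)G-\frac{\Om^2-\Oe^2}{4\pi\Om}\,\log\frac1\eta\ \langle G,\Phi\rangle\,\Phi
\end{equation}
converges in $\cX^*$ as $\eta\searrow0$. Here $\langle\cdot,\cdot\rangle$ extends the inner product of $\cH$.
\end{theorem}

Parts (i) and (ii) require no regularity of an electric current source $G=(-J_{\rm s},0,0,0)$. For instance, if $\Oe\neq\Om$ and $\jx^sJ_{\rm s}\in L^2$ with $s>1$, then $\jx^{-s}\ee^{\ii\omega t}E(t)$ converges in $L^2$ for \emph{every} real $\omega$. The singularity \eqref{log} is analogous to the threshold resonance of planar Schr\"odinger operators \cite{JN}.

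The next result concerns the operator norm. Let $\Sigma=\{0,\pm\Op,\pm\Om\}$ if $\Oe\ne\Om$, and $\Sigma=\{0\}$ if $\Oe=\Om$.

\begin{theorem}[H\"older continuity]\label{holder}
Let $\cK$ be a closed, possibly unbounded, subset of the closed upper or lower half-plane, disjoint from $\Sigma$. Let $0<\gamma<1$ and $\gamma\le s-1/2$. If $\cK$ meets $\{\pm\Oc\}$, assume that $\gamma\le1/2$ and $(\gamma,s)\ne(1/2,1)$. If $\Oe\ne\Om$ and $\cK$ meets $\{\pm\Oe\}$, assume that $\gamma\le\min(s-1,1/2)$. Then $\Rac$ has boundary values in $B(\cH_s,\cH_{-s})$ at the real points of $\cK$, and it is bounded and uniformly $\gamma$-H\"older on $\cK$ for this norm. The condition $\gamma\le s-1/2$ is necessary near every real frequency other than $0,\pm\Oc,\pm\Oe,\pm\Om,\pm\Op$.
\end{theorem}

Finally, consider the full Maxwell system. Now $\bx=(x,\mathbf y)\in\R\times\R^2$, the four unknowns take values in $\mathbb C^3$, and both curls in \eqref{A} are the usual one. The space $\Hdiv$ consists of the fields whose four unknowns are divergence free in each half-space. The other definitions are unchanged.

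\begin{theorem}[Three dimensions]\label{3d}
Let $\omega\in\R$ and $r,s\ge0$. For the three-dimensional system, the principles hold at $\omega$ in $\cH^r_s$ if and only if {\rm(a)} and {\rm(b)} are met and, in the non-critical case,
\[
s\ge1\ \text{ if }|\omega|\in\{\Oe,\Om\},\qquad r\ge1\ \text{ if }|\omega|\in\{\Oe/\sqrt2,\Om/\sqrt2\}.
\]
\end{theorem}

\begin{remark}
The limits \eqref{princ} are taken for a fixed source. By compactness they are uniform on bounded sets of $\cH^{r'}_{s'}\cap\Hdiv$ for $r'>r$, $s'>s$. In the non-critical case, two results of \cite{CHJ2} are not contained in ours: the estimates at $\pm\Oe$ in $\cH_s^\times$, and the H\"older continuity at $\pm\Op$ in a space of smoother fields. We do not discuss the optimality of the additional restrictions on $\gamma$ at $\pm\Oc$ and $\pm\Oe$.
\end{remark}

\subsection{Generalized eigenfunctions}
For $U,V\in\cH$, let $m_\lambda(U,V)\,\dd\lambda$ be the spectral measure of the pair $(\Pac U,V)$. Complex conjugation anticommutes with $\A$, so
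\begin{equation}\label{sym}
m_{-\lambda}(U,V)=\overline{m_\lambda(\overline U,\overline V)} .
\end{equation}
We may therefore assume that $\omega\ge0$ and $\lambda>0$. Set
\[
\mu_-=1,\quad\mu_+=1-\frac{\Om^2}{\lambda^2},\qquad q_-=\lambda^2,\quad q_+=\frac{(\lambda^2-\Oe^2)(\lambda^2-\Om^2)}{\lambda^2},
\]
so that $q_--q_+=(\Oe^2+\Om^2)(1-\Oc^2/\lambda^2)$. For $k\in\R$ and $\sigma=\pm$, let
\[
\theta_\sigma=\begin{cases}(k^2-q_\sigma)^{1/2}&\text{if }k^2>q_\sigma,\\-\ii\sgn(\mu_\sigma)(q_\sigma-k^2)^{1/2}&\text{if }k^2<q_\sigma,\end{cases}
\qquad Z_\sigma=\frac{\theta_\sigma}{\mu_\sigma},\qquad\cW=Z_-+Z_+ .
\]
We write $\theta(x)=\theta_\pm$ and $\mu(x)=\mu_\pm$ for $\pm x>0$. A scalar function $w$ defines the field
\[
\V_\lambda w=\Big(w,\ H,\ \frac{\ii\Oe^2}\lambda w|_{x>0},\ \frac{\ii\Om^2}\lambda H|_{x>0}\Big),\qquad H=-\frac{\ii}{\lambda\mu(x)}\bcurl w .
\]
For $k^2<q_\sigma$, the wave incident from the side $\sigma$ is
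\begin{equation}\label{W}
\W^\sigma_{k,\lambda}=\Big(\frac{\lambda}{2\pi^2|Z_\sigma|}\Big)^{1/2}\V_\lambda\big(\psi^\sigma\ee^{\ii ky}\big),\qquad
\psi^\sigma=\mathbf 1_{\sigma x>0}\sinh(\theta_\sigma|x|)+\frac{Z_\sigma}{\cW}\,\ee^{-\theta(x)|x|}.
\end{equation}
Plasmons correspond to $\cW=0$ with $\theta_\pm>0$. For each $|k|>\Oc$ there is one such $\lambda=\lambda_{\rm E}(k)>0$, and the associated wave is
\begin{equation}\label{W0}
\W^0_k=A_k\,\V_\lambda\big(\ee^{-\theta(x)|x|+\ii ky}\big),\qquad
A_k^2=\frac{\lambda^4|\mu_+|\theta_+}{2\pi\Om^2\,(4k^4+(\Oe^2-\Om^2)^2)^{1/2}} .
\end{equation}
In the critical case $\lambda_{\rm E}=\Op=\Oc$, and the superpositions of plasmons form the eigenspace of $\Op$. Otherwise $\lambda_{\rm E}$ ranges over the open interval with endpoints $\Oc$ and $\Op$. Solving $Z_-^2=Z_+^2$ gives its inverse $|k|=\kE(\lambda)$:
\begin{equation}\label{kE}
\kE^2-\lambda^2=\theta_-^2=\frac{(\Oe^2+\Om^2)\,\lambda^2\,(\Oc^2-\lambda^2)}{2\Om^2\,(\lambda^2-\Op^2)},\qquad\theta_+=|\mu_+|\theta_- .
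\end{equation}
The derivative $\kE'$ does not vanish, even at $\Oc$.

Up to factors of modulus one, \eqref{W} and \eqref{W0} are the generalized eigenfunctions of \cite{CHJ1,CHJ2}. We use the diagonalization theorem \cite[Theorems 6 and 8, Corollary 12]{CHJ2} in the following form: $m_\lambda=m^-_\lambda+m^+_\lambda+m^0_\lambda$, where
\begin{equation}\label{m}
m^\sigma_\lambda(U,V)=\int_{k^2<q_\sigma}\langle U,\W^\sigma_{k,\lambda}\rangle\overline{\langle V,\W^\sigma_{k,\lambda}\rangle}\,\dd k,\qquad
m^0_\lambda(U,V)=|\kE'|\sum_{k=\pm\kE(\lambda)}\langle U,\W^0_k\rangle\overline{\langle V,\W^0_k\rangle}.
\end{equation}
The term $m^0_\lambda$ is present only in the non-critical case, for $\lambda$ between $\Oc$ and $\Op$. The brackets, first defined for compactly supported fields, extend to bounded maps from $\cH$ to $L^2(\dd k\,\dd\lambda)$ and $L^2(\dd k)$ respectively. Estimates on them may thus be proved for compactly supported fields and extended by density.

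\section{The spectral density}\label{s3}
We write $\lesssim$ and $\asymp$ for inequalities up to constants. These may depend on $\Oe,\Om$, on the exponents and on the range of frequencies considered. The aim of this section is the following result.

\begin{proposition}\label{dens}
Let $I\subset(0,\infty)$ be a closed interval of $\R$, with $\Om\notin I$ in the non-critical case. Let $0<\gamma<1$ and $\gamma\le s-1/2$. If $\Oc\in I$, or if $\Oe\in I$ in the non-critical case, assume that $\gamma\le1/2$ and $(\gamma,s)\ne(1/2,1)$. Then the following forms on $\cH_s$ are bounded and uniformly $\gamma$-H\"older on $I$:
\begin{enumerate}
\item $m^-_\lambda$;
\item $m^0_\lambda$, provided that $\Op\notin I$ in the non-critical case;
\item $m^+_\lambda$, provided that $\gamma\le s-1$ if $\Oe\in I$ in the non-critical case.
\end{enumerate}
Moreover, in the non-critical case and for small $\epsilon$,
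\begin{equation}\label{sqe}
\int_{|\lambda-\Oe|<\epsilon}m^+_\lambda(U,U)\,\frac{\dd\lambda}{|\lambda-\Oe|}\lesssim\|U\|_1^2 .
\end{equation}
\end{proposition}

\subsection{Estimates of generalized eigenfunctions}
When $k^2<q_\sigma$, we have $Z_\sigma\in-\ii\R_+$, while $Z_{-\sigma}$ is real or belongs to $-\ii\R_+$. Hence
\begin{equation}\label{wr}
|\cW|^2\ge|Z_-|^2+|Z_+|^2 .
\end{equation}
On the half-plane $\R^2_\nu$, $\nu=\pm$, the field $\W^\sigma_{k,\lambda}$ is a sum of at most three \emph{elementary waves} $a\,\ee^{-\theta|x|+\ii ky}$, with $\theta=\pm\theta_\nu\in\ii\R\cup\R_+$. By \eqref{W} and \eqref{wr}, their amplitudes satisfy
\begin{equation}\label{amp}
a=\alpha v,\qquad|\alpha|^2\le\frac{\lambda}{|Z_\nu|},\qquad\text{and}\quad|\alpha|^2\le\frac{\lambda|Z_\sigma|}{|\cW|^2}\le\frac\lambda{|\cW|}\quad\text{if }\nu\ne\sigma .
\end{equation}
Here the $(E,H)$ components of $v$ are $(1,\ k/(\lambda\mu_\nu),\ -\ii\nu\theta/(\lambda\mu_\nu))$. For $\nu=+$ the other components are $J=\ii\Oe^2E/\lambda$ and $K=\ii\Om^2H/\lambda$.

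Let $\hat f(x,k)=\int f\ee^{-\ii ky}\dd y$ and, for $f$ defined on a half-plane, $\cL f(\theta,k)=\int\hat f(x,k)\ee^{-\theta|x|}\dd x$. We shall use Hardy's inequality \cite{Her} for the Fourier transform $\mathcal F$ of $\R^n$,
\begin{equation}\label{hardy}
\||\xi|^{-b}\mathcal Ff\|_{L^2}\lesssim\||x|^bf\|_{L^2},\qquad0\le b<n/2,
\end{equation}
and its variant
\begin{equation}\label{lap}
\int_{\ii\R\cup\R_+}|\theta|^{-2b}\Big|\int_0^\infty\ee^{-\theta x}f(x)\,\dd x\Big|^2|\dd\theta|\lesssim\|x^bf\|^2_{L^2(\R_+)},\qquad0\le b<1/2 .
\end{equation}
On $\ii\R$ this is \eqref{hardy}. On $\R_+$ it follows from Schur's test for the kernel $(\theta x)^{-b}\ee^{-\theta x}$, with the test function $x^{-1/2}$.

\begin{lemma}\label{restr}
Let $q\in\R$, and let $\mathcal C$ be an arc of the curve $\theta^2=k^2-q$ in $\ii\R\times\R$ or $\R_+\times\R$, along which $k$ and $|\theta|$ are monotone. Put $\dd\ell=|\dd k|+|\dd\theta|=(1+|k/\theta|)|\dd k|$. If $f$ is supported in $|\bx|\le\rho$, then, with an absolute constant,
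\[
\int_{\mathcal C}|\cL f|^2\,\dd\ell\lesssim\rho\min\big(1,\rho\,\ell(\mathcal C)\big)\|f\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality in $x$ and Plancherel's theorem in $y$ give $\int|\cL f|^2|\dd k|\lesssim\rho\|f\|^2$. The Cauchy--Schwarz inequality in $y$ and \eqref{lap} with $b=0$ give the same bound for $\int|\cL f|^2|\dd\theta|$. Finally $|\cL f|\lesssim\rho\|f\|$ pointwise.
\end{proof}

\subsection{A summation lemma}
Consider linear maps $T_\lambda$ from compactly supported fields to a fixed Hilbert space, for $\lambda$ in an interval. Given $0<\tau\le1$ and $h,p>0$, we say that $T_\lambda$ has \emph{type} $(\tau,h,p)$ if
\begin{equation}\label{type}
\|T_\lambda U\|+\frac{h}{1+\tau\rho}\,\|\partial_\lambda T_\lambda U\|\lesssim\rho^{1/2}\min(1,\tau\rho)^p\,\|U\|
\end{equation}
whenever $\rho\ge1$ and $U$ is supported in $|\bx|\le\rho$. This remains true if $p$ is decreased. We omit $p$ when $p=1/2$.

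\begin{lemma}\label{sum}
Let $T_\lambda$ have type $(\tau,h,p)$, and put $n_\lambda(U,V)=(T_\lambda U,T_\lambda V)$ and $\delta=|\lambda-\lambda'|$. If $0<\gamma<1$ and $\gamma\le\beta\ne p$, then, as forms on $\cH_{\beta+1/2}$,
\begin{equation}\label{sum1}
\|n_\lambda\|\lesssim\tau^{2\min(\beta,p)},\qquad\|n_\lambda-n_{\lambda'}\|\lesssim\tau^{2\min(\beta,p)}\min(1,\delta/h)^\gamma .
\end{equation}
The first bound uses only the estimate of $\|T_\lambda U\|$ in \eqref{type}. Suppose next that we are given families of type $(\tau,\tau^2)$, uniformly for $\tau=1,\frac12,\frac14,\dots$, and that $0<\beta<1$, $\beta\ne1/2$. Then the sum of their forms is bounded and $\min(\beta,1/2)$-H\"older on $\cH_{\beta+1/2}$.
\end{lemma}
\begin{proof}
Write $U=\sum U_\rho$, $\rho=1,2,4,\dots$, where $U_1$ is supported in $|\bx|\le1$ and the other $U_\rho$ in $\rho/2<|\bx|\le\rho$. The numbers $c_\rho=\rho^{\beta+1/2}\|U_\rho\|$ satisfy $\|c\|_{\ell^2}\asymp\|U\|_{\beta+1/2}$. With $\epsilon=\min(1,\delta/h)$, \eqref{type} gives
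\begin{align}
\|T_\lambda U\|&\lesssim\sum_\rho c_\rho\,\rho^{-\beta}\min(1,\tau\rho)^p,\label{sum2}\\
\|(T_\lambda-T_{\lambda'})U\|&\lesssim\sum_\rho c_\rho\,\rho^{-\beta}\min(1,\tau\rho)^p\big(\epsilon+\min(1,\epsilon\tau\rho)\big).\label{sum3}
\end{align}
Summing separately over $\tau\rho\le1$ and $\tau\rho>1$ bounds these by $\tau^{\min(\beta,p)}\|c\|_{\ell^\infty}$ and $\tau^{\min(\beta,p)}\epsilon^\gamma\|c\|_{\ell^\infty}$. This proves \eqref{sum1}.

For $\beta>1/2$, the last assertion follows from $\sum_\tau\tau\min(1,\delta/\tau^2)^\beta\lesssim\delta^{1/2}$. For $\beta<1/2$, set $\varphi(z)=z^{-\beta}\min(1,z)^{1/2}$ and $C(z)=\sum_\rho c_\rho\varphi(z\rho)$. The right-hand sides of \eqref{sum2} and \eqref{sum3} are at most
\[
\tau^\beta C(\tau)\qquad\text{and}\qquad(\delta/\tau)^\beta\big(C(\tau)+C(\delta/\tau)\big).
\]
By Young's inequality, $\sum_\tau\big(C(\tau)^2+C(\delta/\tau)^2\big)\lesssim\|c\|^2_{\ell^2}$ uniformly in $\delta$. The Cauchy--Schwarz inequality in $\tau$ then bounds the sum of the increments by a multiple of $\delta^\beta$.
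\end{proof}

\subsection{Proof of Proposition \ref{dens}}
Let $d$ be the distance from $\lambda$ to $\Theta=\{0,\Oc,\Oe,\Om\}$. For $d>0$, the numbers $0,q_-,q_+$ are distinct. A \emph{cell} is a range $Q_0<k^2<Q_1$, with $k$ of fixed sign, where $Q_0\ge0$ and $Q_1$ are consecutive among these numbers. We parametrize it by $u\in(0,1)$:
\begin{equation}\label{param}
k^2=(1-u)Q_0+uQ_1,\qquad\text{so that}\qquad|\theta_\nu|^2=(1-u)|Q_0-q_\nu|+u|Q_1-q_\nu| .
\end{equation}
In this proof, $\partial_\lambda$ is taken at fixed $u$. The contribution of a cell to $m^\sigma_\lambda$ is the form associated with
\[
T_\lambda U(u)=|\partial_uk|^{1/2}\langle U,\W^\sigma_{k,\lambda}\rangle\in L^2(0,1).
\]
Each coefficient in \eqref{param} is either zero or one of $q_-$, $|q_+|$, $|q_--q_+|$. The zeros and poles of these rational functions, and those of $\mu_+$, lie in $\Theta\cup-\Theta$. Thus $k$, $\partial_uk$, $\theta_\pm$ and $Z_\pm$ have logarithmic derivatives $O(1/d)$ in $\lambda$. By \eqref{wr}, a bound on the logarithmic derivatives of $Z_\pm$ passes to $\cW$. So $|\partial_\lambda a|\lesssim|a|/d$ for every elementary wave.

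Differentiating an exponential multiplies $U$ by $|x|\partial_\lambda\theta$ or $y\partial_\lambda k$. By Lemma \ref{restr}, the restriction of $T_\lambda$ to an interval of values of $u$ therefore has type $(\tau,h)$ as soon as, for each elementary wave,
\begin{equation}\label{crit}
\begin{gathered}
|a|+h|\partial_\lambda a|\lesssim(1+|k/\theta|)^{1/2},\qquad h\,\big|\partial_\lambda\log|\partial_uk|\big|\lesssim1,\\
h\big(|\partial_\lambda k|+|\partial_\lambda\theta|\big)+\min(1,\ell(\mathcal C))\lesssim\tau,
\end{gathered}
\end{equation}
where $\mathcal C$ is the arc described by $(\theta,k)$. We check \eqref{crit} in four cases. A type involving $d$ is understood on intervals where $d$ varies by a bounded factor.

\medskip\noindent\textbf{Case (A): $d$ is bounded below.} Here $|k|+|\theta_\nu|\asymp\lambda\asymp d$, $|\mu_\nu|\asymp1$ and $|v|\lesssim1$. By \eqref{amp}, $|a|^2\lesssim\lambda/|\theta|\lesssim1+|k/\theta|$. Every cell has type $(1,1)$, uniformly as $\lambda\to\infty$.

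\medskip\noindent\textbf{Case (B): $\lambda$ is near $\Oc$.} The bound on $|a|$ is the same as in (A). In the cell between $q_-$ and $q_+$ we have $|\theta_\pm|+\ell(\mathcal C)\lesssim d^{1/2}$ and $|\partial_\lambda k|\lesssim1$. This cell has type $(d^{1/2},d)$.

We cut the cell $(0,\min q_\pm)$ into \emph{slices} $\tau^2/4<1-u\le\tau^2$, with $\tau=1,\frac12,\frac14,\dots$ The logarithmic derivatives of $k$ and $\partial_uk$ are bounded. On a slice, $|\theta_\pm|^2\gtrsim\tau^2$, and $|\theta_\pm|^2$ has bounded derivatives in $\lambda$ and $u$. Hence $|\partial_\lambda\theta|\lesssim1/\tau$, $|\partial_\lambda a|\lesssim|a|/\tau^2$ and $\ell(\mathcal C)\lesssim\tau$. The slice has type $(\tau,\tau^2)$.

\medskip\noindent\textbf{Case (C): $\lambda$ is near $\Oe\ne\Om$.} Here $|q_+|\asymp d$, $|\mu_+|\asymp|\cW|\asymp1$ and $|v|\lesssim1$. For $\sigma=-$, \eqref{amp} gives $|a|\lesssim1$ on $\R^2_+$ and $|a|^2\lesssim1/|\theta_-|\lesssim1+|k/\theta_-|$ on $\R^2_-$. We cut the cell $(\max(q_+,0),q_-)$ into slices $\tau^2/4<u\le\tau^2$. On a slice, $k^2$ and $\theta_+^2$ are $\gtrsim\tau^2$ and have bounded derivatives, and the logarithmic derivative of $\theta_-$ is bounded. As in (B), the slice has type $(\tau,\tau^2)$.

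If $q_+>0$, there is also the cell $(0,q_+)$. In it $|k|+|\theta_+|\asymp d^{1/2}$, $|\theta_-|\asymp1$ and $|\partial_\lambda\theta_-|\lesssim1$. For $\sigma=-$ it has type $(d^{1/2},d)$. For $\sigma=+$ we only have $|a|^2\lesssim d^{-1/2}(1+|k/\theta|)$, so that $d^{1/4}T_\lambda$ has this type. There is however a cancellation. Since $|\sinh(\theta_+x)|\le|\theta_+x|$ and $|Z_+/\cW|\lesssim d^{1/2}$, \eqref{W} gives
\[
|\W^+_{k,\lambda}|+d\,|\partial_\lambda\W^+_{k,\lambda}|\lesssim|\theta_+|^{-1/2}d^{1/2}\rho\qquad\text{for }|\bx|\le\rho,\quad1\le\rho\le d^{-1/2}.
\]
As $\int_{k^2<q_+}\dd k/|\theta_+|=\pi$, it follows that $d^{1/4}T_\lambda$ has type $(d^{1/2},d,3/2)$. Now \eqref{sum2} with $\beta=1/2$ reads
\[
\|T_\lambda U\|\lesssim\sum_\rho c_\rho\min\big(d^{1/2}\rho,(d^{1/2}\rho)^{-1/2}\big).
\]
Young's inequality, applied over the dyadic ranges of $d^{1/2}$, gives \eqref{sqe}.

\medskip\noindent\textbf{Case (D): $\lambda$ is near $\Oe=\Om$.} Now $q_+=\lambda^2\mu_+^2$. In the cell $(0,q_+)$ we have $|k|+|\theta_+|\asymp|\mu_+|\asymp d$. Hence $|v|\lesssim1$ and $|a|^2\lesssim1+|k/\theta|$. The derivatives of $k$ and $\theta_\pm$ are bounded and $\ell(\mathcal C)\lesssim d$, so the type is $(d,d)$.

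In the cell $(q_+,q_-)$ only $\sigma=-$ occurs. Put
\begin{equation}\label{D}
D=\mu_+\cW=\mu_+\theta_-+\theta_+,\qquad\text{so that}\qquad Z_-/\cW=\mu_+\theta_-/D .
\end{equation}
Up to smooth functions of $\lambda$ and non-negative powers of $\theta_-$, the components of $a$ are
\begin{equation}\label{comp}
|\theta_-|^{-1/2},\quad|\theta_-|^{1/2}\frac{\mu_+}D\quad\text{on }\R^2_-;\qquad
|\theta_-|^{1/2}\frac{\mu_+}D,\quad|\theta_-|^{1/2}\frac kD,\quad|\theta_-|^{1/2}\frac{\theta_+}D\quad\text{on }\R^2_+ .
\end{equation}
The logarithmic derivatives of $\theta_\pm$ are bounded. On the slice $\tau^2/4<u\le\tau^2$ we have $|k|\asymp|D|\asymp\tau+d$, $|\partial_\lambda k^2|\lesssim d+\tau^2$ and $\ell(\mathcal C)\lesssim\tau$. So $\partial_\lambda k$ and $\partial_\lambda D$ are bounded, and the three quotients in \eqref{comp} are bounded with derivatives $O(1/\tau)$. The slice has type $(\tau,\tau)$.

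\medskip\noindent\textbf{Plasmons.} Take $T_\lambda U=|\kE'|^{1/2}\langle U,\W^0_{\pm\kE}\rangle\in\mathbb C$, with $\lambda$ away from $\Op$. By \eqref{W0} and \eqref{kE}, each of $\theta_\pm$ and $|\kE'|A_k^2$ is the product of $\tau=|\lambda-\Oc|^{1/2}$ and a smooth positive function. The Cauchy--Schwarz inequality gives
\[
|T_\lambda U|\lesssim\big(\tau\rho\min(\rho,1/\tau)\big)^{1/2}\|U\|,
\]
and differentiation costs a factor $\tau^{-2}+\rho/\tau$. The type is $(d^{1/2},d)$ near $\Oc$, and $(1,1)$ elsewhere.

\medskip\noindent\textbf{Conclusion.} Families of type $(1,1)$ are covered by \eqref{sum1}, with $\beta=\gamma$ and any $p\ne\gamma$.

For the families with $h=d$, \eqref{sum1} gives $\|n_\lambda\|\lesssim d^b$, and $\|n_\lambda-n_{\lambda'}\|\lesssim d^b(\delta/d)^\gamma$ when $\delta\le d/2$. If $b\ge\gamma$, then $n_\lambda$, set equal to zero where it is absent, is $\gamma$-H\"older across the threshold. We obtain $b\geq\gamma$ as follows.
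\begin{itemize}
\item For type $(d^{1/2},d)$ we have $b=\min(\beta,1/2)$. Take $\beta=\gamma$ if $\gamma<1/2$, and $\beta$ slightly larger than $1/2$ if $\gamma=1/2$.
\item For $\sigma=+$ in case (C) we have $b=\beta-1/2$. Take $\beta=\gamma+1/2$.
\item For type $(d,d)$ take $\beta=\gamma$ and $p\in(\gamma/2,1/2]$, $p\ne\gamma$. Then $b=2\min(\gamma,p)>\gamma$.
\end{itemize}
In each case the hypotheses allow $\beta+1/2\le s$.

It remains to sum the slices. For fixed $u$, $T_\lambda U(u)$ has the same limit from both sides of the threshold, so the types of the slices hold on a two-sided neighbourhood. In cases (B) and (C) we apply the last assertion of Lemma \ref{sum}, with $\beta$ as in the first item. In case (D), with $b$ as in the third item, the increments add up to $\sum_\tau\tau^b(\delta/\tau)^\gamma\lesssim\delta^\gamma$. \qed

\section{The limiting absorption and limiting amplitude principles}\label{s4}
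\subsection{Proof of Theorem \ref{holder}}
Let $\Sigma'$ consist of $\Sigma$ and of those points $\pm\Oc,\pm\Oe$ which are not in $\cK$. Choose a smooth function $\chi$ on $\R$ which vanishes near $\Sigma'$, and such that $1-\chi$ has compact support disjoint from $\cK$. The operator $(1-\chi)(\A)\Rac(\zeta)$ is bounded and Lipschitz on $\cK$ in $B(\cH)$. For the other part,
\[
(\chi(\A)\Rac(\zeta)U,V)=\int_\R\frac{\chi(\lambda)\,m_\lambda(U,V)}{\lambda-\zeta}\,\dd\lambda .
\]
By Proposition \ref{dens} and the spectral theorem, the norm of the numerator in $C^\gamma(\R)\cap L^1(\R)$ is $\lesssim\|U\|_s\|V\|_s$. By the Plemelj--Privalov theorem \cite{Mus}, the Cauchy integral of such a function is bounded and uniformly $\gamma$-H\"older on each closed half-plane, with the same bound. This proves the first assertion.

For the last one, let $\omega>0$ differ from $\Oc,\Oe,\Om,\Op$. Choose a non-zero field $U_0=\int g(k)\W^-_{k,\omega}\dd k$, with $g$ smooth and compactly supported in a cell. It solves $(\A-\omega)U_0=0$ locally. By duality with case (A), its $L^2$ norm on $|\bx|\le N$ is $O(N^{1/2})$. Let $F=\chi(|\bx|/N)U_0$, where now $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $G=(\A-\omega)F$ is supported in $N\le|\bx|\le2N$, and $\|G\|\lesssim N^{-1/2}$.

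Fix a ball on which $U_0\neq0$. As $\eta\searrow0$, $(\A-\omega-\ii\eta)^{-1}G$ tends to $F$, which equals $U_0$ on this ball for large $N$. On the other hand, waves travel at speed at most $1$, by the local energy identity. For $\eta=N^{-1}\log N$, the norm of $(\A-\omega-\ii\eta)^{-1}G$ on the ball is therefore $O(\eta^{-1}\ee^{-\eta N}N^{-1/2})=o(1)$. The point part of the resolvent is analytic near $\omega$. So $\gamma$-H\"older continuity of $\Rac$ forces $1\lesssim\eta^\gamma N^{s-1/2}$, whence $\gamma\le s-1/2$. The lower half-plane is treated by taking adjoints. \qed

\subsection{A convergence criterion}
\begin{lemma}\label{dini}
Let $\cX$ be continuously embedded in $\cH_{1/2}$, and let $G\in\cX$. Suppose that for $V\in\cX$ and almost every small $z$,
\[
m_{\omega+z}(G,V)=f_0(|z|,V)+f_1(z,V),
\]
where $|f_0(0,V)|\lesssim\|V\|_\cX$ and, with $\operatorname{Var}$ denoting the total variation,
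\[
\Delta(\epsilon):=\sup_{\|V\|_\cX\le1}\Big(\operatorname{Var}_{[0,\epsilon]}f_0(\cdot,V)+\int_{-\epsilon}^\epsilon|f_1(z,V)|\frac{\dd z}{|z|}\Big)\longrightarrow0\quad\text{as }\epsilon\to0 .
\]
Then \eqref{princ} holds for $G$, and $\operatorname{Im}(\Rac(\omega+\ii\eta)G,G)\to\pi f_0(0,G)$.
\end{lemma}
\begin{proof}
We first note that $\ee^{-\ii t\A}\Pac F\to0$ in $\cH_{-1/2}$ as $|t|\to\infty$, for all $F\in\cH$. By density we may take $F=\chi(\A)F_0$, where $F_0$ has compact support and $\chi\in C_c(\R)$ vanishes near $0,\pm\Oc,\pm\Oe,\pm\Om,\pm\Op$. Proposition \ref{dens} and the Riemann--Lebesgue lemma then give convergence in $\cH_{-1}$. Boundedness in $\cH$ upgrades it to $\cH_{-1/2}$.

We have $S_\omega(t)=g_t(\A-\omega)\Pac$, with $g_t(z)=(1-\ee^{-\ii zt})/(\ii z)$. By the above, the part of $S_\omega(t)G$ with spectrum in $|z|>\epsilon$ converges in $\cX^*$ as $|t|\to\infty$. Next, $|g_t(z)|\le2/|z|$ and $g_t(z)+g_t(-z)=2\sin(zt)/z$. The primitive of the last function which vanishes at $0$ is bounded uniformly in $t$. An integration by parts gives, for $\|V\|_\cX\le1$,
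\[
\int_{-\epsilon}^\epsilon g_t(z)\,m_{\omega+z}(G,V)\,\dd z=2f_0(0,V)\int_0^{\epsilon t}\frac{\sin z}z\,\dd z+O(\Delta(\epsilon)).
\]
Thus $S_\omega(t)G$ is Cauchy in $\cX^*$ as $t\to+\infty$ and as $t\to-\infty$, and \eqref{abel} gives \eqref{princ}. The last assertion follows in the same way from the Poisson kernel $\eta/(z^2+\eta^2)$, which is at most $1/|z|$.
\end{proof}

The hypothesis is additive, so it may be checked on each term of a finite decomposition of $m_\lambda$. It holds for all $G\in\cX$ for a term of either of the following kinds:
\begin{itemize}
\item[(P1)] a fixed bounded form on $\cX$, plus a form of norm $O(|z|^b)$ with $b>0$;
\item[(P2)] a form $(T_zU,T_z'V)$ such that $\int(\|T_zU\|^2+\|T'_zU\|^2)\,\dd z/|z|\lesssim\|U\|_\cX^2$.
\end{itemize}
For (P2), take $f_0=0$ and use the Cauchy--Schwarz inequality, noting that $\int_{-\epsilon}^\epsilon\|T_zG\|^2\dd z/|z|\to0$.

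Proposition \ref{dens} gives (P1) in $\cH_s$, $s>1/2$, at every $\omega>0$ except $\Oe,\Om,\Op$ in the non-critical case. At $\Oe$, \eqref{sqe} gives (P2) for $m^+_\lambda$ in $\cH_1$, and the other terms satisfy (P1) unless $\Oe=\Op$. The sufficiency part of Theorem \ref{main} is thus reduced to Theorem \ref{compl}.

\section{The two principles at $\pm\Op$, $\pm\Om$ and $0$}\label{s5}
\subsection{Proof of Theorem \ref{compl} (ii)}
We have just seen that $m^\pm_\lambda$ satisfy (P1) or (P2) at $\Op$. For large $|k|$, \eqref{W0} and \eqref{kE} give
\[
|\lambda_{\rm E}(k)-\Op|\asymp k^{-2},\qquad\theta_\pm\asymp|k|,\qquad A_k^2\asymp|k|^{-1}.
\]
Hence the norms in $L^2(\dd x)$ of the components $(E,J)$ and $(H,K)$ of $\W^0_k$ are $O(1/|k|)$ and $O(1)$ respectively. By Plancherel's theorem,
\[
\int_{|\lambda-\Op|<\epsilon}\frac{m^0_\lambda(U,U)}{|\lambda-\Op|}\,\dd\lambda\lesssim\|(E,J)\|_{L^2}^2+\|\partial_y(H,K)\|_{L^2}^2 .
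\]
So $m^0_\lambda$ satisfies (P2). \qed

\subsection{Proof of Theorem \ref{compl} (iii)}\label{sm}
Let $d=|\lambda-\Om|$ be small and $\kappa=|q_+|^{1/2}$. Then $\kappa^2\asymp|\mu_+|\asymp d$, and there is no plasmon. We use again \eqref{D} and \eqref{comp}.

\medskip\noindent\textbf{Step 1: the part $|k|>2\kappa$ satisfies (P1) in $\cH_s$ for every $s>1/2$.} Only $\sigma=-$ occurs. With $k=\lambda\sin\phi$, this part is the form associated with
\[
T_\lambda U(\phi)=\mathbf 1_{|k|>2\kappa}\,|\theta_-|^{1/2}\langle U,\W^-_{k,\lambda}\rangle\in L^2(-\pi/2,\pi/2).
\]
Since $|D|\ge\theta_+\asymp|k|$, the quotients in \eqref{comp} are bounded, and so is $|\theta_-|^{1/2}\W^-_{k,\lambda}$. For fixed $\phi\ne0$, this field has a limit as $\lambda\to\Om$, which defines an operator $T_*$. If $|k|>d^{1/4}$, both $\theta_+$ and $D$ equal $|k|(1+O(d^{1/2}))$, so the field differs from its limit by $O(d^{1/2}\jx)$. The remaining values of $\phi$ have measure $O(d^{1/4})$. For $U$ supported in $|\bx|\le\rho$ we obtain
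\[
\|(T_\lambda-T_*)U\|\lesssim d^{1/8}\rho^2\|U\|,\qquad\|T_\lambda U\|+\|T_*U\|\lesssim\rho^{1/2}\|U\| .
\]
The second bound comes from Lemma \ref{restr} and Fatou's lemma. The dyadic sum $\sum_\rho\rho^{-s}\min(\rho^{1/2},d^{1/8}\rho^2)$ is $O(d^b)$ for some $b>0$, which proves the claim.

\medskip\noindent\textbf{Step 2: the part $|k|\le2\kappa$.} Both spaces $\cX$ of the statement satisfy $\|\jx^\epsilon U\|_{L^1}\lesssim\|U\|_\cX$ for some $\epsilon\in(0,1)$. For $\sigma=-$, \eqref{wr} and \eqref{comp} give
\[
\int_{|k|\le2\kappa}\|\W^-_{k,\lambda}\|_{L^\infty}^2\,\dd k\lesssim\int_{|k|\le2\kappa}\Big(1+\frac{\kappa^2}{|k^2-q_+|+\kappa^4}\Big)\dd k\lesssim\kappa\log\frac1\kappa .
\]
This term satisfies (P1).

The term $\sigma=+$ is present when $q_+>0$. With $k=\kappa\sin\phi$ and $\Psi_\phi=|\mu_+|^{1/2}\V_\lambda(\psi^+\ee^{\ii ky})$, it reads
\[
m^+_\lambda(U,V)=\frac\lambda{2\pi^2}\int_{-\pi/2}^{\pi/2}\langle U,\Psi_\phi\rangle\overline{\langle V,\Psi_\phi\rangle}\,\dd\phi .
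\]
The field $\Psi_\phi$ is bounded, and it is $O(\kappa)$ on $\R^2_-$. On $\R^2_+$ we have
\[
\psi^+=\cosh(\theta_+x)-\frac{Z_-}{\cW}\,\ee^{-\theta_+x},\qquad\Big|\frac{Z_-}{\cW}\Big|\lesssim\min\Big(1,\frac\kappa{\cos\phi}\Big).
\]
Since $\kappa^2/(\lambda^2|\mu_+|)=|1-\Oe^2/\lambda^2|$, it follows that
\[
\Psi_\phi=\sgn(\mu_+)\,\big|1-\Oe^2/\Om^2\big|^{1/2}\sin\phi\ \Phi+O\big((\kappa\jx)^\epsilon+\min(1,\kappa/\cos\phi)\big).
\]
Integrating in $\phi$ and collecting the terms, we find
\begin{equation}\label{jump}
m_\lambda(U,V)=\frac{|\Om^2-\Oe^2|}{4\pi\Om}\,\mathbf 1_{q_+>0}\,\langle U,\Phi\rangle\overline{\langle V,\Phi\rangle}+\text{a form satisfying (P1)}.
\end{equation}

\noindent\textbf{Step 3: conclusion.} Near $\Om$, we have $q_+>0$ exactly when $\lambda-\Om$ has the sign of $\Om-\Oe$. The Cauchy integral of \eqref{jump} therefore gives \eqref{log}. Suppose now that $G=(E,H,J,K)\in\cX\cap\Hdiv$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $0$. The function $x\chi(\bx/N)$ vanishes on the interface, so its gradient is orthogonal to $H$ and $K$ in $L^2(\R^2_+)$. This gradient is bounded and tends pointwise to $(1,0)$ as $N\to\infty$. Since $G$ is integrable, $\langle G,\Phi\rangle=0$, and Lemma \ref{dini} applies. \qed

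\subsection{Proof of Theorem \ref{compl} (i)}
We may assume that $b=r-1/2\in(0,1/2]$. Fix a small $c>0$, so that there is no plasmon for $\lambda<c$, and put $\Lambda(k)=c\min(|k|,1/|k|)$. For $U\in\mathcal Y^r$, let $j(y)$ be the trace of $(J,K)$ on $x=0$, and write
\begin{equation}\label{split}
(J,K)=\ee^{-x}j(y)+Y .
\end{equation}
Then $\langle y\rangle^{1/2}j\in L^2(\R)$. Since $Y$ has zero trace, its extension by zero belongs to $L^2(\R_y;H^r(\R_x))$; see \cite[Chapter 1]{LM}. Both norms are $\lesssim\|U\|_{\mathcal Y^r}$. Set
\[
N_U(k)=|\hat\jmath(k)|+\int_{-\infty}^0\ee^{|k|x/2}|\hat U(x,k)|\,\dd x .
\]
The integral is $\lesssim|k|^{-1/4}\||x|^{1/4}\hat U(\cdot,k)\|_{L^2}$, and $|xy|^{1/4}\le\jx^{1/2}$. So \eqref{hardy} gives $\|N_U\|_{L^2}\lesssim\|U\|_{\mathcal Y^r}$.

\medskip\noindent\textbf{Step 1: the region $\Lambda(k)\le\lambda<c$ satisfies (P2).} We must bound the integral of $|\langle U,\W^\sigma_{k,\lambda}\rangle|^2\,\dd k\,\dd\lambda/\lambda$ over this region. We do it for each elementary wave, using \eqref{amp}.

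On $\R^2_-$, if $|k|\le2\lambda$, we have $|v|\lesssim1$ and $\lambda\gtrsim|\theta k|^{1/2}$. At fixed $k$, $|\alpha|^2\dd\lambda\le|\dd\theta|$. By \eqref{lap} and \eqref{hardy}, the contribution is $\lesssim\||xy|^{1/4}U\|^2$.

On $\R^2_-$, if $|k|>2\lambda$, then $\sigma=+$, $|\cW|\ge\theta_-\ge|k|/2$, $|Z_+|\lesssim\lambda$ and $|v|\lesssim|k|/\lambda$. Hence $|a|\lesssim1$, and the pairing with $U$ is $\lesssim N_U(k)$. Moreover $k^2<q_+\asymp\lambda^{-2}$, so that $\lambda\asymp\Lambda(k)$ here. The contribution is $\lesssim\|N_U\|^2_{L^2}$.

On $\R^2_+$ we have $\theta_+=\ii\xi$, with $\xi>0$ and $\xi^2+k^2=q_+$. Since $|q_+'|\asymp\lambda^{-3}$ and $|\mu_+|\asymp\lambda^{-2}$, we get $|\alpha|^2\dd\lambda/\lambda\lesssim\lambda|\dd\xi|$ at fixed $k$. The components $(E,H)$ of $v$ are $O(1)$, and the components $(J,K)$ are $O(1/\lambda)$. The contribution is thus bounded by a multiple of
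\[
\|U\|^2+\sum_\pm\iint\lambda^{-1}|\cL(J,K)(\pm\ii\xi,k)|^2\,\dd\xi\,\dd k,
\]
where the integral is taken over the region. For $|k|\ge1$ we have $\lambda^{-1}\lesssim|k|$, and the $H^{1/2}$ norm of $(J,K)$ controls the integral. For $|k|<1$ we have $\lambda^{-1}\asymp\xi\lesssim1/|k|$, and we use \eqref{split}. The part $Y$ is controlled by its norm in $L^2(\R_y;H^{1/2}(\R_x))$. The other part gives $\int_{|k|<1}\log(2/|k|)|\hat\jmath|^2\dd k$, which is $\lesssim\||y|^{1/4}j\|^2_{L^2}$ by \eqref{hardy}.

\medskip\noindent\textbf{Step 2: the region $\lambda<\Lambda(k)$.} Only $\sigma=+$ occurs. Put $\epsilon=\lambda/\Lambda(k)<1$, so that $\lambda$, $\lambda|k|$ and $\lambda/|k|$ are all at most $c\epsilon$. Up to factors $1+O(\epsilon)$,
\[
\xi\simeq\frac{\Oe\Om}\lambda,\qquad Z_+\simeq-\ii\frac{\Oe}{\Om}\lambda,\qquad\cW\simeq\theta_-\simeq|k|,\qquad\Big(\frac\lambda{2\pi^2|Z_+|}\Big)^{1/2}\simeq c_0:=\Big(\frac{\Om}{2\pi^2\Oe}\Big)^{1/2}.
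\]
On $\R^2_-$ this gives
\[
\W^+_{k,\lambda}=c_0\frac\Oe\Om\,\big(0,(-\ii\sgn k,1),0,0\big)\,\ee^{|k|x+\ii ky}+O\big(\epsilon\,\ee^{|k|x/2}\big).
\]
On $\R^2_+$ we have $\psi^+=\ii\sin(\xi x)+(Z_+/\cW)\ee^{-\ii\xi x}$, with $Z_+/\cW=O(\epsilon)$. Therefore
\[
\int_0^\infty\ee^{-x}\psi^+\dd x=\frac\ii\xi\,(1+O(\epsilon)),\qquad\int_0^\infty\ee^{-x}\partial_x\psi^+\dd x=O(\epsilon).
\]
The components $K_x$ and $K_y$ of $\W^+_{k,\lambda}$ are bounded multiples of $k\psi^+\ee^{\ii ky}$ and $\partial_x\psi^+\ee^{\ii ky}$. So in the pairing with $\ee^{-x}j$, only the trace of $J$ survives up to an error $O(\epsilon|\hat\jmath|)$. We conclude that
\[
\langle U,\W^+_{k,\lambda}\rangle=\Gamma U(k)+e_U(\lambda,k),
\]
where
\begin{gather}
\Gamma U(k)=c_0\frac\Oe\Om\int_{-\infty}^0\ee^{|k|x}\big(\ii\sgn(k)\hat H_x+\hat H_y\big)\dd x-\frac{c_0}{\Oe\Om}\hat J(0,k),\label{Gamma}\\
|e_U|\lesssim\epsilon N_U(k)+\sum_\pm\Big(\big|\cL\big((E,H)|_{x>0}\big)(\pm\ii\xi,k)\big|+\xi\,|\cL Y(\pm\ii\xi,k)|\Big).\nonumber
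\end{gather}
We have $|\Gamma U|\lesssim N_U$, $1\le\epsilon^{-1}\lesssim\xi$ and, at fixed $k$, $\dd\lambda/\lambda\asymp|\dd\xi|/\xi$. Since $2b-1\le0$ and $2b+1=2r$, Plancherel's theorem yields
\[
\iint_{\lambda<\Lambda(k)}\Big(\epsilon^{-2b}|e_U|^2+\epsilon^{2b}|\Gamma U|^2\Big)\,\dd k\,\frac{\dd\lambda}\lambda\lesssim\|U\|^2_{\mathcal Y^r}.
\]
Hence the three terms of $m_\lambda$ which contain $e_U$ or $e_V$ satisfy (P2). For the mixed terms, write $\Gamma U\,\overline{e_V}=(\epsilon^b\,\Gamma U)\,\overline{\epsilon^{-b}e_V}$.

\medskip\noindent\textbf{Step 3: the main term.} What remains of $m_\lambda(G,V)$ for $\lambda>0$ is
\begin{equation}\label{f0}
f_0(\lambda,V)=\int_{\Lambda(k)>\lambda}\Gamma G\ \overline{\Gamma V}\,\dd k .
\end{equation}
By \eqref{Gamma}, $\Gamma\overline U(k)=\overline{\Gamma U(-k)}$. Together with \eqref{sym}, this shows that the main term of $m_{-\lambda}(G,V)$ is also $f_0(\lambda,V)$. Finally,
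\[
\operatorname{Var}_{[0,z]}f_0(\cdot,V)\lesssim\|\mathbf 1_{\Lambda\le z}\,\Gamma G\|_{L^2}\,\|V\|_{\mathcal Y^r},
\]
and the first factor tends to $0$ with $z$. Lemma \ref{dini} applies. \qed

\section{Necessity of the conditions}\label{s6}
We complete the proof of Theorem \ref{main}. Let $\cX=\cH^r_s$, and suppose that $\Rac(\omega+\ii\eta)G$ is bounded in $\cX^*$ for each $G\in\cX\cap\Hdiv$. In view of \eqref{abel}, it is enough to deduce (a)--(e). The assumption persists when $r$ or $s$ is increased. By the uniform boundedness principle,
\begin{equation}\label{ub}
|(\Rac(\omega+\ii\eta)G,V)|\lesssim\|G\|_\cX\|V\|_\cX,\qquad G\in\cX\cap\Hdiv,\quad V\in\cX .
\end{equation}
Let $F\in\Hdiv$ belong to the domain of $\A$ and be orthogonal to $\ker(\A-\omega)$, and suppose that $G=(\A-\omega)F\in\cX$. Then $\Rac(\omega+\ii\eta)G\to\Pac F$ in $\cH$. Also $\|F-\Pac F\|\lesssim\|G\|$, because there are finitely many eigenvalues. Hence
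\begin{equation}\label{test}
|(F,V)|\lesssim\|G\|_\cX\|V\|_\cX .
\end{equation}
The orthogonality is automatic unless $\omega=\Op$ in the critical case. We test \eqref{test} on families depending on a large parameter $N$. We use the identity, valid for $\omega\mu_\nu\ne0$ and $w$ supported in $\R^2_\nu$ away from the interface,
\begin{equation}\label{id}
(\A-\omega)\V_\omega w=\big(-(\omega\mu_\nu)^{-1}(\Delta+q_\nu)w,\,0,\,0,\,0\big).
\end{equation}

\noindent\textbf{Condition (a).} We must exclude $s=1/2$, with $r$ an integer. Choose non-zero functions $g\in C_c^\infty(\omega/4,\omega/2)$ and $\chi\in C_c^\infty(1,2)$, and set
\[
w_0=\int g(k)\,\ee^{\ii(\omega^2-k^2)^{1/2}x+\ii ky}\dd k,\qquad w=\mathbf 1_{x<0}\,\chi\Big(\frac{\log|x|}N\Big)w_0 .
\]
Take $F=\V_\omega w$ and $V=(w/|x|,0,0,0)$. The field $F$ contains only wavenumbers $|k|<\omega$, so it is orthogonal to the plasmons when $\omega=\Op=\Oc$. The norm of $w_0(x,\cdot)$ in $L^2(\dd y)$ is constant, and that of $\jx^{1/2}\partial^\alpha w_0$ is $O(\langle x\rangle^{1/2})$. The derivatives of the cut-off are $O(1/(N|x|))$. By \eqref{id},
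\[
\|G\|_\cX\lesssim N^{-1/2},\qquad\|V\|_\cX\lesssim N^{1/2},\qquad(F,V)\asymp N .
\]
This contradicts \eqref{test}.

\medskip\noindent\textbf{Conditions (b) and (c).} Let $g(y)$ be a non-zero Schwartz function whose Fourier transform is supported in $[1,2]$. Put $w=\chi(x/N)g(y/N)$, with $0\ne\chi\in C_c^\infty(\R)$.

For $\omega=0$, take $\chi$ supported in $x<0$ and $F=V=(w,0,0,0)$. Then \eqref{test} reads $N^2\lesssim N^sN^{s+1}$, so $s\ge1/2$. For $\omega=\Oe\ne\Om$, take $\chi$ supported in $x>0$ and $F=V=\V_\omega w$. Since $q_+=0$, \eqref{id} and \eqref{test} give $N^2\lesssim N^{s-1}N^{s+1}$, so $s\ge1$.

It remains to exclude $r=1/2$ at $\omega=0$. Let $G=(0,0,f(x)g(y),0)$, with $f\in C_c^\infty([0,1))$. By Lemma \ref{dini}, \eqref{Gamma} and \eqref{f0},
\[
\lim_{\eta\searrow0}\operatorname{Im}(\Rac(\ii\eta)G,G)=\pi\|\Gamma G\|^2_{L^2}=C|f(0)|^2,\qquad C>0 .
\]
So \eqref{ub} would imply $|f(0)|\lesssim\|f\|_{H^{1/2}(\R_+)}$, which is false \cite[Chapter 1]{LM}.

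\medskip\noindent\textbf{Condition (d).} We must exclude $s=1$, with $r$ an integer. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
w_0=y\,\chi\big(N^{-1}\log|\bx|\big),\qquad w=w_0-\tfrac12x^2\Delta w_0 .
\]
Then $\partial_xw=\Delta w=0$ on the interface. Define $F$ to be zero on $\R^2_-$ and, on $\R^2_+$,
\[
H=\bcurl w,\qquad K=\ii\Om H,\qquad E=-\frac{\ii\Om}{\Om^2-\Oe^2}\,\Delta w,\qquad J=\frac{\ii\Oe^2}\Om E .
\]
As $E$ and $H_y$ vanish on the interface, $F$ is in the domain of $\A$. It belongs to $\Hdiv$, and $G=(0,-\ii\bcurl E,0,0)$. The field $G$ is supported in $\ee^N\le|\bx|\le\ee^{2N}$, where it is $O(N^{-1}|\bx|^{-2})$ together with its derivatives. Hence $\|G\|_\cX\lesssim N^{-1/2}$. But $F=\Phi$ on $|\bx|<\ee^N$. This contradicts \eqref{test} for a fixed smooth, compactly supported $V$ with $\langle V,\Phi\rangle\ne0$.

\medskip\noindent\textbf{Condition (e).} Take $0\ne g\in C_c^\infty(0,1)$ and $F=V=\int g(k-N)\,\W_k^0\,\dd k$. Then $G$ is given by the same integral with the additional factor $\lambda_{\rm E}(k)-\Op$. By \eqref{W0} and \eqref{kE}, the functions $k^2(\lambda_{\rm E}-\Op)$, $\theta_\pm/k$ and $k^{1/2}A_k$ are smooth in $1/k$ up to $1/k=0$, where they do not vanish. Plancherel's theorem, with interpolation for non-integer exponents, gives for every $s$
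\[
\|F\|\asymp1,\qquad\|F\|_\cX\lesssim N^r,\qquad\|G\|_\cX\lesssim N^{r-2}.
\]
So \eqref{test} forces $r\ge1$. \qed

\section{The three-dimensional problem}\label{s7}
\subsection{Reduction to two dimensions}
Let $\A_3$ be the three-dimensional Hamiltonian, and let $(\cH',\A')$ be obtained from $(\cH,\A)$ by exchanging $\Oe$ and $\Om$. Take the Fourier transform in $\mathbf y$, and write its variable as $\bk=k\bn$, with $k>0$ and $\bn\in S^1$. Decompose vectors in the frame $(\mathbf e_x,\bn,\mathbf e_x\times\bn)$, with indices $x,n,\perp$. For fixed $\bk$, the system splits into the two polarizations
\[
\big(E_\perp,(H_x,H_n),J_\perp,(K_x,K_n)\big)\qquad\text{and}\qquad\big(H_\perp,-(E_x,E_n),K_\perp,-(J_x,J_n)\big).
\]
On them $\A_3$ acts as $\A$ and $\A'$ act at the wavenumber $k$. Multiply both by $(k/2\pi)^{1/2}$, extend them by zero to $k<0$, and invert the Fourier transform in the single variable $k$. This defines an isometry $\cT$ into $L^2(S^1;\cH\oplus\cH')$. Its range consists of the fields containing only wavenumbers $k>0$, and $\cT f(\A_3)=f(\A\oplus\A')\cT$ for bounded Borel functions $f$. In particular $\cT$ intertwines the operators $\Pac$, $\Rac$ and $S_\omega$.

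\begin{lemma}\label{transfer}
{\rm(i)} For $r\ge0$ and $0<s<1$, $\cT$ is bounded from the three-dimensional space $\cH^r_s$ to $L^2(S^1;\cH^r_s\oplus\cH^r_s)$.

{\rm(ii)} Let $F$ be a two-dimensional field such that $\hat F$ is supported in $\kappa\le k\le2\kappa$. Define $F^\sharp$ by $\cT F^\sharp=(F,0)$ for all $\bn$, or by $\cT F^\sharp=(0,F)$ for all $\bn$. For $r,s\ge0$, uniformly in $\kappa>0$,
\[
\|F^\sharp\|_{\cH^r_s}\lesssim\|F\|_{\cH^r_s}+\kappa^{-s}\|F\|_{\cH^r_0}.
\]
\end{lemma}
\begin{proof}
On each half-space, the norm of $\cH^r_s$ is equivalent to the quotient norm induced by $\|\jx^s(1-\Delta)^{r/2}f\|_{L^2}$ on the whole space. Our maps act at fixed $x$ and intertwine the Laplacians. So it suffices to take $r=0$, and only the weight in $\mathbf y$ needs attention.

(i) On the Fourier side, the weight $|\mathbf y|^s$ becomes the seminorm
\[
[f]_n^2=\iint_{\R^n\times\R^n}\frac{|f(\bk)-f(\bk')|^2}{|\bk-\bk'|^{n+2s}}\,\dd\bk\,\dd\bk',
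\]
with $n=2$ before applying $\cT$ and $n=1$ after. Let $\varphi_j=\varphi(2^{-j}|\bk|)$, $j\in\mathbb Z$, be a smooth dyadic partition of unity. Polar coordinates and the frame are smooth on an annulus, so
\[
\int_{S^1}[\cT(\varphi_jf)]_1^2\,\dd\bn\lesssim[\varphi_jf]_2^2+2^{-2js}\|\varphi_jf\|_{L^2}^2
\]
for $j=0$, and then for all $j$ by scaling. The supports have bounded overlap, hence $[\cT f]_1^2\lesssim\sum_j[\cT(\varphi_jf)]_1^2$. Moreover $\sum_j|\varphi_j(\bk)-\varphi_j(\bk')|^2\lesssim\min(1,|\bk-\bk'|^2/|\bk|^2)$, which gives
\[
\sum_j[\varphi_jf]_2^2\lesssim[f]_2^2+\||\bk|^{-s}f\|_{L^2}^2 .
\]
We conclude by \eqref{hardy} with $n=2$.

(ii) Compose $F\mapsto F^\sharp$ with a cut-off $\varphi(k/\kappa)$, where now $\varphi\in C_c^\infty(0,\infty)$ equals $1$ on $[1,2]$. Each derivative in $\bk$ either falls on $\hat F$ or costs a factor $O(1/\kappa)$. The composed map is thus uniformly bounded for the weight $(\jx+1/\kappa)^s$ when $s$ is an integer, and for all $s\geq0$ by interpolation.
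\end{proof}

\subsection{Proof of Theorem \ref{3d}}
\textbf{Sufficiency.} Suppose that $\cT$ is bounded from $\cH^r_s$ to $L^2(S^1;\cX\oplus\cX')$, and that \eqref{princ} holds for $\A$ and all $G\in\cX$, and for $\A'$ and all $G\in\cX'$. By the uniform boundedness principle and dominated convergence in $\bn$, $S_\omega(t)\cT G$ converges in $L^2(S^1;\cX^*\oplus\cX'^*)$ as $t\to\pm\infty$. Applying the adjoint of $\cT$ gives \eqref{princ} for $\A_3$.

In sections \ref{s4} and \ref{s5}, the divergence condition was used only at $\Om\neq\Oe$. An exponent $s<1$ was enough, except at $\Oe$ and $\Om$ in the non-critical case. By Lemma \ref{transfer} (i), only these two frequencies remain, and by symmetry we need only consider $\A$. Introduce
\[
\mathcal N=\big\{U\in\cH_{3/4}\ \big|\ |x|^{1/4}|k|^{-3/4}\hat U\in L^2\big\}.
\]
By Lemma \ref{transfer} (i) and \eqref{hardy} with $n=2$, $\cT$ is bounded from $\cH_1$ to $L^2(S^1;\mathcal N\oplus\mathcal N)$.

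Let $\omega\in\{\Oe,\Om\}$, $d=|\lambda-\omega|$ and $\kappa=|q_+|^{1/2}\asymp d^{1/2}$. By Proposition \ref{dens} and Step 1 of \S\ref{sm}, the only parts of $m_\lambda^\pm$ not known to satisfy (P1) in $\cH_{3/4}$ are $m^+_\lambda$ at $\Oe$ and the part $|k|\le2\kappa$ at $\Om$. In both of them $|k|+|\theta_+|\lesssim\kappa$. We show that they satisfy (P2) in $\mathcal N$.

The elementary waves on $\R^2_-$ have $|a|\lesssim1$, and describe arcs of length $O(\kappa)$. By Lemmas \ref{restr} and \ref{sum}, their pairings with $U$ have norm $O(\kappa^{1/4}\|U\|_{3/4})$ in $L^2(\dd k)$, which is enough. On $\R^2_+$ we have $|\mu_+||v|^2\lesssim1$, so \eqref{amp} gives $|a|^2\lesssim1/|\theta|$. Since $q_+'(\omega)\ne0$, $\dd\lambda/|\theta|\asymp|\dd\theta|$ at fixed $k$. Also $d\gtrsim|\theta|^{1/2}|k|^{3/2}$. By \eqref{lap}, the squared norm of the pairing in $L^2(\dd k\,\dd\lambda/d)$ is bounded by a multiple of
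\[
\iint\frac{|\cL(U|_{x>0})(\theta,k)|^2}{|\theta|^{1/2}|k|^{3/2}}\,|\dd\theta|\,\dd k\lesssim\|U\|_{\mathcal N}^2 .
\]
The plasmonic term satisfies (P1) unless $\omega=\Oe=\Op$. In that case $r\ge1$, and it satisfies (P2) in $\mathcal N\cap\cH^1_{3/4}$. Lemma \ref{dini} concludes.

\medskip\noindent\textbf{Necessity.} The derivation of \eqref{ub} and \eqref{test} applies to $\A_3$. Every test field used in section \ref{s6} for (a), (b), (c) and (e) has its wavenumbers in an interval $[\kappa,2\kappa]$. Either $\kappa\gtrsim1$, or $\kappa=1/N$ for the dilated fields, whose bounds already contain the factor $N^s$. By Lemma \ref{transfer} (ii), the fields $F^\sharp,G^\sharp,V^\sharp$ obey the same upper bounds as $F,G,V$. The lifting preserves the divergence conditions, intertwines the Hamiltonians and multiplies inner products by $2\pi$. The first polarization therefore gives (a), (b) and the conditions at $\Oe$ and $\Om/\sqrt2$. The second gives the conditions at $\Om$ and $\Oe/\sqrt2$. \qed

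\end{document}
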